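\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\title{Degrees of Indecomposable Injectives over Weyl Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

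\begin{abstract}
We determine the sets of degrees in which an indecomposable injective
module can occur in the minimal injective resolution of the Weyl algebra
$A_n$ in characteristic zero. They are $\{0\}$, $\{n\}$, and all the
nonempty subsets of $\{1,\ldots,n-1\}$. In particular the resolution is
essentially pure only for $n\le 2$. We solve the same problem for the
enveloping algebras of all finite dimensional nilpotent Lie algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a theorem of Bass \cite{Ba}, an indecomposable injective module over a
commutative Gorenstein ring occurs in exactly one term of the minimal
injective resolution of the ring. Analogous theorems for certain rings with
polynomial identity are due to Brown \cite{Br} and Stafford-Zhang
\cite{SZ}. For an enveloping algebra $U(\fg)$ the statement is known for
the summands of the injective hulls of the prime factor rings. This was
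proved by Malliavin \cite{Ma} and Brown-Levasseur \cite{BL} for solvable
$\fg$, and by Yekutieli-Zhang \cite{YZ2} for all finite dimensional $\fg$.

Usually there are many other indecomposable injectives. Over a Weyl algebra
just one of them comes from a prime ideal. Ajitabh-Smith-Zhang
\cite{ASZ1,ASZ2} studied the problem of whether \emph{all} indecomposable
injectives sit in the degree predicted by their dimension; the resolution
is then called \emph{essentially pure}. They obtained positive results in
small global dimension. They also showed that essential purity fails for
$U(\mathfrak{sl}_2\times\mathfrak{sl}_2)$, and that the stronger property
of purity fails for the Weyl algebra $A_n$ when $n\ge2$. The last term of
the resolution is well behaved in great generality: by recent work of
Huang-Zhao \cite{HZ} it has essential socle for every noetherian Gorenstein
ring. Much less is known about the middle terms. To our knowledge essential
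purity has not been decided for $A_n$ with $n\ge 3$, nor for enveloping
algebras of nilpotent Lie algebras in general. In this paper we decide both
cases, and find every pattern of degrees that occurs.

Throughout, $k$ is a field of characteristic zero and $\otimes=\otimes_k$.
Modules are left modules by default. Let $A$ be a noetherian ring with
minimal injective resolution $0\to A\to I^0\to I^1\to\cdots$. The
\emph{degree set} of an indecomposable injective $A$-module $E$ is
\[ \Delta(E):=\{\,i \mid E \text{ is isomorphic to a direct summand of }
I^i\,\}. \]

\begin{thm}\label{main}
Let $n\ge1$. A set of integers is the degree set of an indecomposable
injective module over $A_n(k)$ if and only if it is $\{0\}$, or $\{n\}$,
or a nonempty subset of $\{1,\ldots,n-1\}$.
\end{thm}

Thus one injective can occur in all the middle terms, and a degree set can
have arbitrary gaps.

\begin{cor}\label{pureW}
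The minimal injective resolution of $A_n(k)$ is essentially pure if and
only if $n\le2$.
\end{cor}

Now let $\fg$ be a finite dimensional nilpotent Lie algebra and let
$\fp\subset U(\fg)$ be a prime ideal. Inverting the nonzero central
elements of $U(\fg)/\fp$ produces a Weyl algebra $A_s(F)$ over a field $F$
\cite{NG}, \cite[\S4.7]{Di}. The integer $s\geq 0$ is the \emph{weight} of
$\fp$. The \emph{associated prime} of an indecomposable injective is the
largest of the annihilators of its nonzero submodules.

\begin{thm}\label{nilp}
Let $\fg$ be a finite dimensional nilpotent Lie algebra over $k$, let
$\fp\subset U(\fg)$ be a prime ideal of weight $s$, and put
$c:=\dim\fg-\GK U(\fg)/\fp$. The degree sets of the indecomposable
injective $U(\fg)$-modules with associated prime $\fp$ are exactly $\{c\}$,
$\{c+s\}$, and the nonempty subsets of $\{c+1,\ldots,c+s-1\}$.
\end{thm}

\begin{cor}\label{pureU}
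Suppose $k$ is algebraically closed and $\fg$ is finite dimensional and
nilpotent. The minimal injective resolution of $U(\fg)$ is essentially pure
if and only if all coadjoint orbits of $\fg$ have dimension at most $4$.
\end{cor}

The main tool is a functor from equivariant modules over a polynomial ring
in $n-1$ variables to modules over $A_n$. It turns the lattice of
\emph{equivariant} submodules into the lattice of \emph{all} submodules,
and it shifts $\Ext$ groups by one degree (Theorem \ref{functor}). As a
result degree sets can be read from the cohomology of homogeneous vector
bundles on projective space, which is given by Bott's theorem.

Large $A_n$-modules with few submodules were first found by Stafford
\cite{St}, and then by Bernstein-Lunts \cite{BeL}. Coutinho \cite{Co}
obtained such modules from first order operators, and our simplest
examples are of that kind. The connection we use to cut down the submodule
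lattice is modelled on those of Mitschi-Singer \cite{MS} in inverse
differential Galois theory, although no Galois theory is needed below.

The functor is constructed in Section 3. Theorem \ref{main} and Corollary
\ref{pureW} are proved in Section 4, and the results on Lie algebras in
Section 5. Section 6 has explicit examples.

\section{Definitions and Standard Facts}

A bounded below complex $I$ of injective modules is \emph{minimal} if the
cocycles form an essential submodule of $I^i$ for all $i$. A nonzero module
is \emph{uniform} if any two of its nonzero submodules have nonzero
intersection. Over a noetherian ring every injective module is a direct sum
of indecomposable ones, and these are the injective hulls $E(M)$ of the
finitely generated uniform modules $M$.

For the rest of this section $A$ is a Weyl algebra, or the enveloping
algebra of a finite dimensional Lie algebra. The \emph{grade} of a nonzero
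finitely generated $A$-module $M$ is
\[ j(M):=\min\,\{\,i\mid \Ext^i_A(M,A)\ne0\,\}. \]
We use the following facts. For the first two see \cite[Chapter 2]{Bj} and
\cite[Chapter 8]{MR}.
\begin{enumerate}
\item[(F1)] $j(M)+\GK M=\GK A$. Moreover $M$ contains a \emph{critical}
submodule. This is a nonzero submodule $M_0$ such that
$\GK M_0/M'<\GK M'=\GK M_0$ for all $0\ne M'\subset M_0$.
\item[(F2)] $A_n$ has global dimension $n$. A nonzero finitely generated
$A_n$-module is holonomic if and only if its grade is $n$. For every
finitely generated $M$ the right module $\Ext^n_{A_n}(M,A_n)$ is holonomic.
The same holds with left and right exchanged.
\item[(F3)] Degree sets are nonempty \cite[Theorem 2.3]{ASZ1},
\cite[Theorem 1.11]{YZ1}.
\end{enumerate}

\begin{dfn}[\cite{ASZ1,ASZ2}]
The minimal injective resolution $I$ of $A$ is \emph{essentially pure} if
each $I^i$ has an essential submodule all of whose nonzero finitely
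generated submodules have grade $i$.
\end{dfn}

\begin{dfn}
Let $B$ be a noetherian ring, $M$ a finitely generated uniform $B$-module,
and $Y$ a bounded below complex of $B$-modules. Define
\[ G^i_B(M,Y):=\varinjlim_{0\ne M'\subset M}\Ext^i_B(M',Y). \]
The transition maps are restrictions. The system is directed because $M$
is uniform.
\end{dfn}

\section{Preliminary Lemmas}

We begin with a test for membership in a degree set. It is a variant of
\cite[2.3]{Br} and \cite[Lemma 2.2]{ASZ1}.

\begin{lem}\label{germ}
Let $M$ be a finitely generated uniform module over a noetherian ring $A$.
Then $\Delta(E(M))=\{\,i\mid G^i_A(M,A)\ne0\,\}$.
\end{lem}

\begin{proof}
Let $I$ be the minimal injective resolution of $A$, and put
$\Gamma^i:=\varinjlim\Hom_A(M',I^i)$. Direct limits are exact, so
$G^i_A(M,A)=\mathrm H^i(\Gamma)$. A map $f:M'\to I^i$ has nonzero class in
$\Gamma^i$ if and only if it is injective. Hence $\Gamma^i\ne0$ if and only
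if $E(M)$ is a summand of $I^i$. If $f$ is injective then its image meets
the cocycles nontrivially, by minimality, so the composite
$M'\to I^i\to I^{i+1}$ is not injective. Therefore the differential of
$\Gamma$ is zero.
\end{proof}

\begin{lem}\label{single}
Let $A$ be as in Section \textup{1}. Its minimal injective resolution is
essentially pure if and only if every degree set has one element.
\end{lem}

\begin{proof}
Let $E$ be an indecomposable injective, and choose a finitely generated
critical $M\subset E$. By (F1) all nonzero submodules $M'\subset M$ have
the same grade, which we denote by $j_E$, and $\Ext^{j_E}_A(M/M',A)=0$. So
the nonzero group $\Ext^{j_E}_A(M,A)$ injects into each
$\Ext^{j_E}_A(M',A)$. By Lemma \ref{germ}, $j_E\in\Delta(E)$.

Suppose the resolution is essentially pure and $E$ is a summand of $I^i$.
An essential submodule of $I^i$ meets $M$, so $i=j_E$. Conversely, suppose
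all degree sets have one element. Decompose $I^i$ into indecomposables and
choose a critical submodule in each. These submodules have grade $i$, and
their direct sum is essential in $I^i$. By (F1) every nonzero finitely
generated submodule of this sum has grade $i$.
\end{proof}

The next result is the easy half of Theorem \ref{main}.

\begin{prop}\label{ends}
Let $E$ be an indecomposable injective module over $A=A_n(k)$. If
$0\in\Delta(E)$ then $\Delta(E)=\{0\}$. If $n\in\Delta(E)$ then
$\Delta(E)=\{n\}$. Both cases occur.
\end{prop}

\begin{proof}
We have $0\in\Delta(E)$ exactly when $E\cong E(A)$. Every nonzero left
ideal of $A$ contains a free one, so $G^i_A(A,A)=0$ for $i>0$.

If $M$ is a simple holonomic module then $G^i_A(M,A)=\Ext^i_A(M,A)$, so
$\Delta(E(M))=\{n\}$. It remains to show that $E$ contains a nonzero
holonomic module whenever $n\in\Delta(E)$. By Lemma \ref{germ} there is a
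finitely generated $M\subset E$ with $L:=\Ext^n_A(M,A)\ne0$. Truncation
gives a nonzero morphism $\RHom_A(M,A)\to L[-n]$. Now $\RHom(-,A)$ is a
duality on perfect complexes, and $L$ is holonomic. Dualizing, we get a
nonzero homomorphism $\Ext^n_{A^{\mathrm{op}}}(L,A)\to M$, and its source
is holonomic.
\end{proof}

The following change of rings formula is well known. We include the proof
because we need naturality.

\begin{lem}\label{ore}
Let $C$ be a noetherian ring with a derivation $c\mapsto c'$, and let
$A=C[\partial]$ be the Ore extension with $\partial c=c\partial+c'$. On the
category of $A$-modules $M$ that are finitely generated over $C$ there are
natural isomorphisms
\[ \Ext^{i-1}_C(M,C)\cong\Ext^i_A(M,A). \]
\end{lem}

\begin{proof}
There is a natural exact sequence \cite[7.5.2]{MR}
\[ 0\to A\otimes_CM\to A\otimes_CM\to M\to0, \]
whose first map is $a\otimes v\mapsto a\partial\otimes v-a\otimes\partial
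v$. Its connecting homomorphism yields natural maps
\[ \epsilon^i_M:\Ext^{i-1}_C(M,C)\to\Ext^{i-1}_C(M,A)
=\Ext^{i-1}_A(A\otimes_CM,A)\to\Ext^i_A(M,A), \]
compatible up to sign with the long exact sequences in $M$.

Suppose first that $M$ is free over $C$. The sequence above is then a free
resolution. So $\Ext^*_A(M,A)$ is computed by the endomorphism $\Theta$ of
\[ \Hom_C(M,A)=\bigoplus\nolimits_{t\ge0}\Hom_C(M,C)\,\partial^t \]
given by $(\Theta f)(v)=\partial f(v)-f(\partial v)$. We have
$\Theta(g\partial^t)=g\partial^{t+1}+g_1\partial^t$, where
$g_1(v)=g(v)'-g(\partial v)$. Hence $\Theta$ is injective, and
$\Hom_C(M,C)$ maps bijectively onto its cokernel. So all $\epsilon^i_M$ are
bijective.

For general $M$ choose a surjection $P\to M$ from a finitely generated free
$C$-module. Lifting the action of $\partial$ on a basis makes $P$ an
$A$-module and the surjection $A$-linear. In particular $\Hom_A(M,A)=0$,
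which settles $i=0$. Assume $\epsilon^{i-1}$ is always bijective, and
compare the two long exact sequences of $0\to K\to P\to M\to0$. The four
lemma shows that $\epsilon^i_M$ is injective for every $M$. Applied to $K$,
this lets us conclude by the five lemma that $\epsilon^i_M$ is bijective.
\end{proof}

The last lemma provides a connection on the affine line all of whose
subconnections are constant.

\begin{lem}\label{const}
Let $\xi,\xi_0,\ldots,\xi_J$ be linear operators on a vector space $W$,
such that $[\xi,\xi_j]=c_j\xi_j$ with $0\ne c_j\in k$. Assume $W$ is a
union of finite dimensional subspaces that are stable under all these
operators, and that $\xi$ is diagonalizable. Consider the operator
\[ \delta:=\frac{d}{dx}+x^{2J+2}\xi+\sum_{j=0}^Jx^j\xi_j \]
on $k(x)\otimes W$. Every $\delta$-stable $k(x)$-subspace has the form
$k(x)\otimes W'$, where $W'\subset W$ is stable under
$\xi,\xi_0,\ldots,\xi_J$.
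\end{lem}

\begin{proof}
Let $L$ be a $\delta$-stable subspace. It suffices to show that
$L=k(x)\otimes W'$ for some $W'$. The stability of $W'$ then follows by
comparing powers of $x$ in $\delta(1\otimes w)$. We may assume that $W$ is
finite dimensional and $L\neq 0$. Let the operators act on
$\bigwedge^{\dim L}W$ by the Leibniz rule. The hypotheses are preserved,
and $L$ is defined over $k$ if its top exterior power is. So we may also
assume that $L$ is a line.

Choose a generator $w\in k[x]\otimes W$ of $L$ whose coordinates generate
the unit ideal of $k[x]$, and let $e:=\deg w$. We must show that $e=0$. Put
$l:=2J+2$ and $b:=\sum_jx^j\xi_j$. We have $\delta w=\varphi w$, where
$\varphi\in k[x]$ by the choice of $w$, and $\deg\varphi\le l$. Let $\mu$
be the coefficient of $x^l$ in $\varphi$. A subscript $\nu$ will denote the
component in the $\nu$-eigenspace of $\xi$. For each $\nu$,
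\begin{equation}\label{comp}
(\varphi-\nu x^l)\,w_\nu=\frac{dw_\nu}{dx}+(bw)_\nu .
\end{equation}
If $\nu\ne\mu$ then $\varphi-\nu x^l$ has degree $l$, while the right side
has degree at most $e+J$. Thus $\deg w_\nu\le e-J-2$ for $\nu\neq\mu$, and
therefore $\deg w_\mu=e$.

Since all $c_j$ are nonzero we have $(bw_\mu)_\mu=0$. Hence
$(bw)_\mu=\sum_{\nu\ne\mu}(bw_\nu)_\mu$ has degree at most $e-2$. For
$\nu=\mu$ the right side of \eqref{comp} therefore has degree less than
$e$. This forces both sides to vanish. So $dw_\mu/dx$ has degree at most
$e-2$, and in characteristic zero this means $e=0$.
\end{proof}

\section{From Equivariant Modules to the Weyl Algebra}

In this section $n\ge2$, $r:=n-1$ and $A:=A_n(k)$. We name the standard
generators $x,y_1,\ldots,y_r$ and $\partial_x,\partial_1,\ldots,
\partial_r$. Let $D\cong A_r$ be the subalgebra generated by the $y_i$ and
$\partial_i$, and let $C:=k[x]\otimes D$. Thus $A=C[\partial_x]$. Let
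$S:=k[z_1,\ldots,z_r]$, embedded in $D$ by $z_i\mapsto\partial_i$. We write
$k[y]$ for $k[y_1,\ldots,y_r]$.

Fix an integer $m$ with $1\le m\le r$. Let $\fh$ be the Lie algebra of
derivations of $S$ generated by
\[ h:=\sum_{i=1}^r i\,z_i\frac{\partial}{\partial z_i}
\qquad\text{and}\qquad
e_{ij}:=z_i\frac{\partial}{\partial z_j}\quad(1\le i,j\le m,\ i\ne j). \]
The $e_{ij}$ generate $\mathfrak{sl}_m$, and $[h,e_{ij}]=(i-j)e_{ij}$.

\begin{dfn}
An \emph{equivariant module} is a finitely generated $S$-module $N$ with a
locally finite action of $\fh$, such that $h$ is diagonalizable and
\[ \eta(sv)=\eta(s)v+s\,\eta(v)\qquad(\eta\in\fh,\ s\in S,\ v\in N). \]
An \emph{equivariant submodule} is an $\fh$-stable $S$-submodule.
\end{dfn}

\begin{thm}\label{functor}
There is an exact functor $\Phi$ from equivariant modules to finitely
generated $A$-modules with the following properties.
\begin{enumerate}
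\item The map $N'\mapsto\Phi N'$ is an isomorphism from the lattice of
equivariant submodules of $N$ onto the lattice of all $A$-submodules of
$\Phi N$.
\item There are isomorphisms of vector spaces, natural in $N$,
\[ \Ext^i_A(\Phi N,A)\cong\Ext^{i-1}_S(N,S)\otimes k[x]\otimes k[y]. \]
\end{enumerate}
\end{thm}

\begin{proof}
We first construct $\Phi$. Put $W:=k[y]\otimes N$ and
$\tau_l:=\partial/\partial y_l\otimes1$. Identify $W$ with $D\otimes_SN$.
Then $y_l\in D$ acts on the first factor, and $\partial_l\in D$ acts as
$\tau_l+1\otimes z_l$. For
$\eta=\sum c_{ij}z_i\,\partial/\partial z_j\in\fh$ define an operator on
$W$ and an element of $D$ by
\[ \rho(\eta):=1\otimes\eta-\sum c_{ij}\,y_j\tau_i,\qquad
\hat\eta:=-\sum c_{ij}\,y_j\partial_i . \]
The operators
\begin{equation}\label{diffs}
\tau_l-\partial_l=-1\otimes z_l\qquad\text{and}\qquad
\rho(\eta)-\hat\eta=1\otimes\eta+\sum c_{ij}\,y_j\otimes z_i
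\end{equation}
commute with the action of $D$. The only case that needs a calculation is
\[ [\rho(\eta)-\hat\eta,\ \tau_l+1\otimes z_l]
=1\otimes\eta(z_l)-\sum\nolimits_i c_{il}\,(1\otimes z_i)=0 . \]

Put $\xi:=\rho(h)$. List the operators $\tau_l$ and $\rho(e_{ij})$ as
$\xi_0,\ldots,\xi_J$, and list the elements $\partial_l$ and $\hat e_{ij}$
in the same order as $\hat\xi_0,\ldots,\hat\xi_J$. We have
\[ [\xi,\tau_l]=l\,\tau_l,\qquad[\xi,\rho(e_{ij})]=(i-j)\rho(e_{ij}), \]
and $\xi$ is diagonalizable. If $N_0\subset N$ is a finite dimensional
$\fh$-submodule, then each space $k[y]_{\le t}\otimes N_0$ is stable under
$\xi$ and all $\xi_j$. So the hypotheses of Lemma \ref{const} hold. Let
$\delta$ be the operator defined there, and put
\[ H:=x^{2J+2}\hat h+\sum\nolimits_jx^j\hat\xi_j\in C. \]

Define $\Phi N:=k[x]\otimes W=C\otimes_SN$. By \eqref{diffs} the operator
$\delta-H$ on $\Phi N$ commutes with $D$, and clearly $[\delta-H,x]=1$. We
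make $\Phi N$ an $A$-module by letting $\partial_x$ act as $\delta-H$. The
construction is functorial and exact, and $\Phi N$ is finitely generated
over $C$.

\medskip\noindent
(1) The map $N'\mapsto\Phi N'$ preserves and reflects inclusions, so we
need only prove that it is surjective. Let $M'\subset\Phi N$ be an
$A$-submodule.

The $k[x]$-torsion of $\Phi N/M'$ is an $A$-submodule. It is finitely
generated over the noetherian ring $C$, in which $k[x]$ is central. So its
annihilator in $k[x]$ is nonzero. This annihilator is stable under $d/dx$,
and hence is the unit ideal. Thus $\Phi N/M'$ is torsion-free over $k[x]$.

Since $M'$ is stable under $\delta=\partial_x+H$, Lemma \ref{const} gives
$k(x)M'=k(x)\otimes W'$, with $W'$ stable under $\xi$ and all $\xi_j$. By
the previous paragraph $M'=k[x]\otimes W'$. In particular $W'$ is also
stable under $D$.

The operators $y_l$ and $\tau_l$ generate a Weyl algebra acting on the
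first factor of $W=k[y]\otimes N$. Over this algebra $k[y]$ is simple with
endomorphism ring $k$. Hence $W'=k[y]\otimes N'$ for a subspace
$N'\subset N$. It is an $S$-submodule because
$1\otimes z_l=\partial_l-\tau_l$. It is stable under the generators $\eta$
of $\fh$ because $\rho(\eta)(1\otimes v)=1\otimes\eta(v)$. Therefore
$M'=\Phi N'$.

\medskip\noindent
(2) The ring $C$ is free over $S$ on both sides. By Lemma \ref{ore},
\[ \Ext^i_A(\Phi N,A)\cong\Ext^{i-1}_C(C\otimes_SN,C)
\cong\Ext^{i-1}_S(N,C), \]
naturally in $N$. Finally $C\cong S\otimes k[x]\otimes k[y]$ as a left
$S$-module, and $N$ is finitely generated.
\end{proof}

Together with Lemma \ref{germ} this gives:

\begin{cor}\label{transfer}
Let $N\ne0$ be an equivariant module in which any two nonzero equivariant
submodules have nonzero intersection. Then $\Phi N$ is uniform, and
\[ \Delta(E(\Phi N))=
\{\,i\mid\varinjlim\nolimits_{N'}\Ext^{i-1}_S(N',S)\ne0\,\}, \]
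where $N'$ runs over the nonzero equivariant submodules of $N$.
\end{cor}

\section{Degree Sets, Part I: Weyl Algebras}

We now choose the modules to which Corollary \ref{transfer} will be
applied. Let $m\ge2$, $S_1:=k[z_1,\ldots,z_m]$ and $\fm:=(z_1,\ldots,z_m)$.
The group $\mathrm{GL}_m$ acts on $S_1$ by linear substitutions. The
bundles in the next proof are familiar as the supernatural bundles of
Boij-S\"oderberg theory \cite{ES}.

\begin{prop}\label{bott}
Let $T\subset\{0,\ldots,m-1\}$ be a set containing $0$ and $m-1$. There is
a nonzero finitely generated torsion-free $S_1$-module $N_1$, with a
compatible rational action of $\mathrm{GL}_m$, such that:
\begin{enumerate}
\item For any field $F\supset k$, every nonzero $\mathfrak{sl}_m$-stable
$(S_1\otimes F)$-submodule of $N_1\otimes F$ contains $\fm^jN_1\otimes F$
for some $j$.
\item $\varinjlim_j\Ext^q_{S_1}(\fm^jN_1,S_1)\ne0$ if and only if $q\in T$.
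\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbb P:=\operatorname{Proj}S_1$, let
$X:=\operatorname{Spec}S_1\setminus\{\fm\}$, and let $\pi:X\to\mathbb P$ be
the projection. Define a partition
$\lambda=(\lambda_1,\ldots,\lambda_{m-1})$ by
\[ \lambda_i:=\#\{\,q\in T\mid i\le q\le m-2\,\}. \]
Let $\cF$ be the result of applying the Schur functor of $\lambda$ to the
rank $m-1$ bundle $\Omega^1_{\mathbb P}(1)$, and let $\cE$ be the dual of
$\cF$. Put
\[ N_1:=\bigoplus\nolimits_{t\ge0}\mathrm H^0(\mathbb P,\cE(t)). \]
This module is nonzero, finitely generated, torsion-free and
$\mathrm{GL}_m$-equivariant. Its sheaf on $X$ is $\pi^*\cE$.

\medskip\noindent
(1) We may assume $F$ is algebraically closed, and we extend scalars to
$F$. In characteristic zero an $\mathfrak{sl}_m$-stable submodule $N'$ is
$\mathrm{SL}_m$-stable. This group acts transitively on $X$, so equivariant
coherent sheaves on $X$ are locally free. Hence $N'$ defines an equivariant
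subbundle of $\pi^*\cE$. The subbundle is nonzero because $N_1$ is
torsion-free. The stabilizer of a point of $X$ contains
$\mathrm{SL}_{m-1}$, which acts irreducibly on the fiber of $\pi^*\cE$. So
the subbundle is all of $\pi^*\cE$, and $(N_1\otimes F)/N'$ is supported at
the origin.

\medskip\noindent
(2) For any $S_1$-module $Y$, Deligne's formula
\cite[Appendix, Proposition 4]{Ha} says that
\[ \varinjlim\nolimits_j\Hom_{S_1}(\fm^jN_1,Y)\cong
\Hom_X(\pi^*\cE,\widetilde Y|_X). \]
If $Y$ is injective then so is the sheaf $\widetilde Y|_X$. Applying the
formula to an injective resolution of $S_1$ we get
\[ \varinjlim\nolimits_j\Ext^q_{S_1}(\fm^jN_1,S_1)
\cong\mathrm H^q(X,\pi^*\cF)
\cong\bigoplus\nolimits_{t\in\mathbb Z}\mathrm H^q(\mathbb P,\cF(t)). \]

Bott's theorem \cite[Section 4.1]{We} describes the summands as follows.
If $t=\lambda_i-i$ for some $i$, then $\cF(t)$ has no cohomology. Otherwise
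its cohomology is nonzero in exactly one degree, namely
$\#\{\,i\mid\lambda_i-i>t\,\}$. Degrees $0$ and $m-1$ occur for $t\gg0$ and
$t\ll0$ respectively. A degree $q$ with $1\le q\le m-2$ occurs if and only
if some integer $t$ satisfies
\[ \lambda_{q+1}-q-1<t<\lambda_q-q . \]
This says that $\lambda_q>\lambda_{q+1}$, that is, $q\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
By (F2), (F3) and Proposition \ref{ends}, it remains to realize a given
nonempty set $\Sigma\subset\{1,\ldots,r\}$, where $r=n-1\ge1$. Let
$a:=\min\Sigma$ and $b:=\max\Sigma$.

First suppose $a=b$. Take $m=1$ and $N:=S/(z_1,\ldots,z_{a-1})$. Each
nonzero equivariant submodule contains $sN$ for some nonzero
$h$-eigenvector $s\in k[z_a,\ldots,z_r]$. The group $\Ext^q_S(sN,S)$
vanishes for $q\ne a-1$. For $q=a-1$ it is $s^{-1}k[z_a,\ldots,z_r]$, and
the transition maps are the inclusions. By Corollary \ref{transfer},
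$\Delta(E(\Phi N))=\{a\}$.

Now suppose $a<b$. Take $m:=b-a+1$, and let $N_1$ be given by Proposition
\ref{bott} for $T:=\{\,i-a\mid i\in\Sigma\,\}$. Write
\[ S=S_1\otimes S_2\otimes S_3,\qquad S_2:=k[z_{m+1},\ldots,z_b],\qquad
S_3:=k[z_{b+1},\ldots,z_r]. \]
The ring $S_2$ has $a-1$ variables. Let them act as zero on $k$, and
consider the equivariant module $N:=N_1\otimes k\otimes S_3$. For $j\ge0$
and a nonzero $h$-eigenvector $s\in S_3$ put
\[ N_{j,s}:=\fm^jN_1\otimes k\otimes sS_3 . \]
These are nonzero equivariant submodules, and the intersection of any two
of them contains a third.

We claim that every nonzero equivariant submodule $N'$ contains some
$N_{j,s}$. Apply Proposition \ref{bott}(1) to $N'\otimes_{S_3}F$, where $F$
is the fraction field of $S_3$. Clearing denominators, we find $j$ such
that the ideal $\{\,s\in S_3\mid s\fm^jN\subset N'\,\}$ is nonzero. This
ideal is $h$-stable, so it contains a nonzero eigenvector. This proves the
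claim.

Thus Corollary \ref{transfer} applies, and its limit can be taken over the
$N_{j,s}$. The group $\Ext^q_{S_2}(k,S_2)$ is $k$ for $q=a-1$ and zero
otherwise. The K\"unneth formula gives
\[ \Ext^{i-1}_S(N_{j,s},S)\cong
\Ext^{i-a}_{S_1}(\fm^jN_1,S_1)\otimes s^{-1}S_3, \]
compatibly with the transition maps. The limit is therefore
\[ \Bigl(\varinjlim\nolimits_j\Ext^{i-a}_{S_1}(\fm^jN_1,S_1)\Bigr)
\otimes\bigcup\nolimits_s s^{-1}S_3 . \]
By Proposition \ref{bott}(2) it is nonzero exactly when $i-a\in T$. Hence
$\Delta(E(\Phi N))=\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{pureW}}]
By Theorem \ref{main} there is a degree set with more than one element
exactly when $n\ge3$. Now apply Lemma \ref{single}.
\end{proof}

\section{Degree Sets, Part II: Nilpotent Lie Algebras}

In this section $\fg$, $\fp$, $s$ and $c$ are as in Theorem \ref{nilp}. We
write $U:=U(\fg)$ and $\bar U:=U/\fp$. The ring $\bar U$ is a domain. Let
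$Z$ be its center and $F$ the fraction field of $Z$. By \cite{NG} and
\cite[\S4.7]{Di} there is a nonzero $z\in Z$ with
\begin{equation}\label{ng}
\bar U[z^{-1}]\cong Z[z^{-1}]\otimes A_s(k).
\end{equation}
In particular $B:=F\otimes_Z\bar U\cong A_s(F)$ is a simple ring. Let $I$
be the minimal injective resolution of $U$, and put $R:=\Hom_U(\bar U,I)$.
This is a bounded complex of injective $\bar U$-modules.

We need one result on multiplicities. By
\cite[Corollary 0.3 and Lemma 2.5(2)]{YZ2}, the left $\bar U$-module
$\mathrm H^iR=\Ext^i_U(\bar U,U)$ has rank $1$ for $i=c$, and rank $0$ for
$i\ne c$. In the solvable case this goes back to \cite{Ma,BL}.

\begin{lem}\label{loc}
In the derived category of $B$-modules, $F\otimes_ZR\cong B[-c]$.
\end{lem}

\begin{proof}
Call a $U$-bimodule \emph{unipotent} if it is a union of finite dimensional
$\operatorname{ad}\fg$-stable subspaces on which $\fg$ acts nilpotently.
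Both $U$ and $\bar U$ are unipotent. A unipotent bimodule that is finitely
generated on the left is a quotient of a bimodule $U\otimes V$. Here $V$ is
a finite dimensional nilpotent $\fg$-module, and the right action is
\[ (u\otimes v)g=ug\otimes v-u\otimes gv\qquad(g\in\fg). \]
The kernel is again unipotent and finitely generated on the left. So
$\bar U$ has a resolution by bimodules of the form $U\otimes V$. The
bimodules $\Hom_U(U\otimes V,U)\cong V^*\otimes U$ are unipotent and
finitely generated on the right. Hence so is each $\mathrm H^iR$.

By Engel's theorem a nonzero unipotent bimodule contains a nonzero element
commuting with $\fg$. Such an element generates a sub-bimodule isomorphic
to $U/\fa$ for an ideal $\fa$. By noetherian induction $\mathrm H^iR$ has a
finite filtration with factors $U/\fa$, and here $\fa\supset\fp$. Since $B$
is simple, $F\otimes_Z(U/\fa)$ is $B$ if $\fa=\fp$ and zero otherwise. Thus
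$F\otimes_Z\mathrm H^iR$ is a free $B$-module. By the result quoted above
its rank is $1$ for $i=c$ and $0$ otherwise.
\end{proof}

\begin{prop}\label{shift}
Let $M$ be a finitely generated uniform $\bar U$-module that is
torsion-free over $Z$. Then $F\otimes_ZM$ is a uniform $B$-module, and
\[ G^i_U(M,U)\cong G^{i-c}_B(F\otimes_ZM,B). \]
\end{prop}

\begin{proof}
The nonzero submodules of $F\otimes_ZM$ are the $F\otimes_ZM'$ with
$0\ne M'\subset M$. So $F\otimes_ZM$ is uniform. Since
$\Hom_U(M',I)=\Hom_{\bar U}(M',R)$, we have $G^i_U(M,U)=G^i_{\bar U}(M,R)$.

We show that each nonzero $t\in Z$ acts bijectively on this group.
Multiplication by $t$ on $\Ext^i_{\bar U}(M',R)$ is restriction to $tM'$,
followed by the isomorphism induced by $t:M'\to tM'$. So a class killed by
$t$ restricts to zero on $tM'$, which gives injectivity. Given a class
$\alpha$ on $M'$, let $\beta$ be its pullback along $t^{-1}:tM'\to M'$.
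Then $t\beta$ is the restriction of $\alpha$, which gives surjectivity.

Central localization commutes with direct limits, and with $\Ext$ out of
finitely generated modules. Hence
\[ G^i_{\bar U}(M,R)\cong F\otimes_ZG^i_{\bar U}(M,R)
\cong G^i_B(F\otimes_ZM,F\otimes_ZR). \]
Lemma \ref{loc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{nilp}}]
Let $E$ be an indecomposable injective with associated prime $\fp$. Choose
a nonzero finitely generated $M\subset E$ with $\fp M=0$. All nonzero
submodules of $M$ are faithful over $\bar U$, so $M$ is torsion-free over
$Z$. By Lemma \ref{germ} and Proposition \ref{shift}, $\Delta(E)$ is the
translate by $c$ of the degree set of the injective hull of $F\otimes_ZM$
over $B$.

Conversely, any finitely generated uniform $B$-module equals $F\otimes_ZM$
for a finitely generated $\bar U$-submodule $M$, which is uniform and
torsion-free over $Z$. Since $B$ is simple, the nonzero submodules of $M$
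are faithful over $\bar U$. So the injective hull of $M$ over $U$ has
associated prime $\fp$.

The degree sets in question are therefore the translates by $c$ of all the
degree sets over $A_s(F)$. For $s\ge1$ these are given by Theorem
\ref{main}, applied over $F$. For $s=0$ the only one is $\{0\}$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{pureU}}]
By Theorem \ref{nilp} and Lemma \ref{single}, the resolution is essentially
pure if and only if all prime ideals have weight at most $2$. In
\eqref{ng} the algebra $Z[z^{-1}]$ is finitely generated, since
$\bar U[z^{-1}]$ is. Reducing modulo one of its maximal ideals gives a
surjection $U\to A_s(k)$. So every weight is the weight of a primitive
ideal. The primitive ideals correspond bijectively to the coadjoint orbits,
and the weight is half the dimension of the orbit \cite[\S6.2]{Di}.
\end{proof}

\section{Examples}

The smallest degree set with two elements comes from a single vector field.

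\begin{exa}\label{three}
Let $A=A_3(k)$, $m=2$ and $N=S=k[z_1,z_2]$. Order the operators of Section
3 as $\tau_1,\tau_2,\rho(e_{12}),\rho(e_{21})$. Then $\Phi S\cong
A/A\theta$, where
\[ \theta=\partial_x+(1-x^2y_2-x^8y_1)\,\partial_1
+(x-x^3y_1-2x^8y_2)\,\partial_2 . \]
The nonzero equivariant submodules of $S$ are the powers of
$\fm=(z_1,z_2)$. So the nonzero submodules of $A/A\theta$ form the chain
$M_j:=\Phi(\fm^j)$, $j\geq 0$. Now $\Hom_S(\fm^j,S)=S$, while
\[ \varinjlim\nolimits_j\Ext^1_S(\fm^j,S)=\mathrm H^2_{\fm}(S)\ne0 . \]
Hence the injective hull of $A/A\theta$ is a summand of both $I^1$ and
$I^2$.
\end{exa}

\begin{exa}
More generally take $n\ge3$, $m=n-1$ and $N=S$. Then
$\Phi S\cong A_n/A_n(\partial_x+H)$, and the degree set of its injective
hull is $\{1,n-1\}$. For $n=4$ this injective occurs in $I^1$ and $I^3$,
but not in $I^2$.
\end{exa}

\begin{exa}
Let $\fg$ be the Heisenberg Lie algebra of dimension $7$, with center
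spanned by $z$. The primes $0$ and $(z-1)$ have weight $3$, with $c=0$ and
$c=1$ respectively. So $\{1,2\}$ and $\{2,3\}$ are degree sets over
$U(\fg)$. By Corollary \ref{pureU}, over an algebraically closed field no
nilpotent Lie algebra of smaller dimension has a degree set with two
elements. Indeed the center is nonzero, so a coadjoint orbit of dimension
$6$ requires $\dim\fg\ge7$.
\end{exa}

\begin{rem}
The modules we use for degree sets with more than one element have zero
socle, as in Example \ref{three}. We have not determined which degree sets
belong to injective hulls of simple $A_n$-modules.
\end{rem}

\end{document}
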